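\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\bee}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Dsl}{D\!\!\!\!/\,}
\newcommand{\cS}{{\cal S}}
\newcommand{\cK}{{\cal K}}
\newcommand{\head}[1]{\medskip\noindent\underline{#1}\ \ }

\begin{document}

\title{LATTICE HEAVY QUARKS FOR THE CKM MATRIX:\\
TREE-LEVEL IMPROVEMENT TO ANY ORDER AT ANY MASS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every odd $n\ge 3$ I construct an ultralocal quark action whose propagator in a smooth
gauge field has errors of order $a^n/(1+am)$, uniformly in the quark mass.
Point currents and four-quark operators are improved to order $a^n$ with no field rotation.
For $n\ge5$ this goes beyond the Oktay-Kronfeld action and its currents.
Sec.~2 builds the action and proves that it is stable on every gauge configuration.
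Sec.~3 proves the error bounds for the correlators which determine CKM parameters.
\end{abstract}

\section{Introduction}

To get $V_{ub}$, $V_{cb}$ or $V_{td}$ from experiment one needs a matrix element with a $b$ quark
in it, and on most lattices the $b$ quark has $am>1$.
DeGrand's lectures \cite{DEGRAND} describe what goes wrong there. The rest mass $m_1$, the kinetic
mass $m_2$ and the magnetic mass $m_3$ come apart, and the propagator has the wrong residue.
These errors go straight into $f_B$, $B_B$ and the semileptonic form factors.

One cure is to use a highly improved light quark action \cite{HISQ} and shrink $a$ until $am_b<1$,
which takes the finest lattices available \cite{FNALMILC}.
The other is to let the couplings depend on $am$, as in the Fermilab action \cite{EKM} and its
relatives \cite{RHQ}. Errors are then counted in powers of $\lambda\sim a\Lambda\sim\Lambda/m$, where
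$\Lambda$ is a hadronic scale, and these actions are matched through order $\lambda$.
The highest order I know of in this program is $\lambda^3$, at tree level.
Oktay and Kronfeld \cite{OK} reached it for the action, with six new couplings. Bailey
et al.\ \cite{BAILEY} reached it for the currents, by solving about 150 constraints for the eleven
parameters of a rotated quark field. Each further order would need a new operator basis and a new
matching calculation.

Two other approaches can go to any order, but each gives something up.
Actions of the D234 type \cite{AKL} remove powers of $a$ at fixed mass, so they need small $am$,
and they generally have ghost branches.
Classically perfect actions \cite{HN,BW} work at any mass, but their range is infinite. In a gauge
field they are known perturbatively or as the solution of a saddle point problem,
and a truncated one is no longer perfect.

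My aim is to do all orders at once, with an explicit action of finite range.
The idea is to cut space-time into thin layers and ask how a quark scatters off one of them.
The answer is a series in spatial derivatives which is well behaved whatever $am$ is.
Truncating the series gives an action, and one extra factor makes the action stable.
There is one such action for each integer $\ell\ge2$. With $n=2\ell-1$, I will prove three things.
\begin{enumerate}
\item On every gauge configuration the quark matrix is invertible for $m>0$, its determinant is positive,
and the propagator decays at any rate below $m$. At large mass the propagator becomes the static one.
There are no doublers and no ghosts.
\item In a smooth gauge field the error in the propagator is $O(a^n/(1+am))$, with a constant which
does not depend on $m$ once $m$ is bounded away from zero.
\item Correlators of point currents and point four-quark operators have errors $O(a^n)$,
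uniformly in all the masses.
\end{enumerate}
The last two are tree-level statements, like those of Refs.~\cite{OK,BAILEY}.
They cover any number of external gluons, but not loops.
I have run no simulations, and there are no new values of CKM elements here.

Several of the tools are borrowed. The boundary conditions on a layer are those of the Schr\"odinger
functional \cite{SINT}. Gosse \cite{GOSSE} used the scattering matrix of a cell to discretize the
one-dimensional real-time Dirac equation, and mass-uniform error bounds for real-time integrators are
given in Ref.~\cite{BAO}. Getting decay from an exponential weight is due to
Combes and Thomas \cite{CT}. The decay bound itself is a lattice version of the one
of Vafa and Witten \cite{VW}.

\section{A Quark Action Made of Layers}

\subsection{Scattering off a Layer}

Let's start in the continuum, in temporal gauge. Space is a three-torus and time is infinite.
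Choose
\bee
\gamma_4=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
\gamma_j=\begin{pmatrix}0&-i\sigma_j\\ i\sigma_j&0\end{pmatrix},\quad
\gamma_5=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
\psi=\begin{pmatrix}u\\ v\end{pmatrix},
\ee
and $P_\pm=(1\pm\gamma_4)/2$. A layer is a time interval $[t,t+b]$. Label its points by $t+bs$ with
$0\le s\le1$, and put $M=bm$. The Dirac equation $(\Dsl+m)\psi=0$ reads
\bee
u'=-\alpha u-K(s)v,\qquad v'=\beta v-K(s)u,
\label{ODE}
\ee
where $\alpha=\beta=M$ and $K(s)$ is the Hermitian operator
$\cK(s)=-ib\,\vec\sigma\cdot\vec D(t+bs)$.

A heavy quark propagator is exponentially small, so a bound on its absolute error would tell us nothing.
We will therefore often ``tilt'' the field, multiplying it by $e^{\nu s}$ with $|\nu|\le M$.
The tilted field obeys Eq.~\ref{ODE} with
\bee
\alpha=M-\nu\ge0,\qquad\beta=M+\nu\ge0 .
\ee

Think of $u$ as moving up in time and $v$ as moving down. Then $u(0)$ and $v(1)$ come into the layer,
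$u(1)$ and $v(0)$ go out of it, and
\bee
\begin{split}
u(s)&=e^{-\alpha s}u(0)-\int_0^s ds'\,e^{-\alpha(s-s')}K(s')v(s'),\\
v(s)&=e^{-\beta(1-s)}v(1)+\int_s^1 ds'\,e^{-\beta(s'-s)}K(s')u(s').
\end{split}
\label{INT}
\ee
These equations make sense for any Hermitian $K(s)$. Their solution defines a scattering matrix,
\bee
\begin{pmatrix}u(1)\\ v(0)\end{pmatrix}=S\begin{pmatrix}u(0)\\ v(1)\end{pmatrix},\qquad
S=\begin{pmatrix}e^{\nu}T_+&R_+\\ R_-&e^{-\nu}T_-\end{pmatrix},
\label{SMAT}
\ee
where $T_\pm$ and $R_\pm$ do not depend on the tilt.

Iterating Eq.~\ref{INT} gives $S=\sum_k S^{(k)}$, a sum over zigzag paths much like Feynman's
checkerboard. A path enters the layer, reverses direction at $s_1,\dots,s_k$, and leaves.
Each entry of $S^{(k)}$ is
\bee
\int ds_1\cdots ds_k\;(-1)^{J}\,w\;K(s_k)\cdots K(s_1),\qquad
w=e^{-\alpha l_\uparrow-\beta l_\downarrow}.
\label{PATH}
\ee
Here $l_\uparrow$ and $l_\downarrow$ are the distances traveled up and down, $J$ is the number of turns
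from down to up, and $w$ is set to zero unless the $s_i$ actually zigzag. Even $k$ contributes only to
$T_\pm$, and odd $k$ only to $R_\pm$. For example,
\bee
\begin{split}
R_-&=\int_0^1 ds\,e^{-2Ms}K(s)+\dots,\\
T_+&=e^{-M}\Big[1-\int_0^1ds_1\int_0^{s_1}ds_2\,e^{-2M(s_1-s_2)}K(s_2)K(s_1)+\dots\Big].
\end{split}
\ee
If $K$ is constant, Eq.~\ref{ODE} can be solved outright. With $\omega=\sqrt{M^2+K^2}$,
\bee
T_\pm={\omega\over \omega\cosh\omega+M\sinh\omega},\qquad
R_\pm=\mp{K\sinh\omega\over\omega\cosh\omega+M\sinh\omega}.
\ee

All the uniformity in the mass comes from one small estimate. The function
$h(x)=\int_0^1e^{-xs}ds$ satisfies $1/(1+x)\le h(x)\le 2/(2+x)$ for $x\ge0$.
Hold $s_1,\dots,s_i$ fixed, with $0\le i\le k-2$. Of the next two segments of the path, one goes up and
one goes down, and every other factor in $w$ is at most one. Since $\alpha+\beta=2M$,
\bee
\int ds_{i+1}\cdots ds_k\;w\le h(\alpha)h(\beta)\le{4\over(2+\alpha)(2+\beta)}\le{1\over 1+M}.
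\label{TWO}
\ee
The same is true starting from the other end of the path. For $k=1$ the integral of $w$ is $h(2M)$,
which is also at most $1/(1+M)$. So if $\|K(s)\|\le\kappa$,
\bee
\|S^{(k)}\|\le{\kappa^k\over1+M}\qquad(k\ge1)
\label{SK}
\ee
for every mass and every tilt.

\subsection{Lattice Variables and the Action}

The gauge field lives on an ordinary hypercubic lattice of spacing $a$, and we set the temporal links to
one. The quarks live on the same spatial sites, at time steps $b=a/q$, where $q$ is a fixed integer.
If $q=1$ there is one Dirac spinor per site. If $q>1$ there are $q-1$ more on each temporal link.

We need a lattice version of $\cK(s)$. On the time slice $ra$, write the covariant shift as
\bee
(e^{i\theta_j}f)(x)=U_j(x)f(x+a\hat\jmath).
\ee
It is unitary, and any trigonometric polynomial in $\theta_j$ is a finite sum of its powers.
Pick a real odd trigonometric polynomial with $\phi(\theta)=\theta+O(\theta^{2\ell+1})$, and set
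\bee
K_r=\sum_{j=1}^3\sigma_j\,\phi(\theta_j).
\ee
For times between $ra$ and $(r+1)a$, let $\hat K$ be the Lagrange polynomial in time which passes through
the $2\ell$ operators $K_{r-\ell+1},\dots,K_{r+\ell}$. In a layer $[t,t+b]$ inside that interval we use
\bee
K(s)=\hat K(t+bs)/q .
\ee

Now keep the paths with fewer than $2\ell$ turns,
\bee
S^<=\sum_{k=0}^{2\ell-1}S^{(k)} .
\ee
Used by itself, $S^<$ would give doublers, and it could amplify a rough quark field. Two positive operators
take care of these problems:
\bee
\begin{split}
W&={1\over12}\sum_{\text{slices }r,\,r+1}\ \sum_{j=1}^3\sin^{2\ell}(\theta_j/2),\\
Y&=\int_0^1 ds_1\cdots ds_\ell\;K(s_1)\cdots K(s_\ell)\,K(s_\ell)\cdots K(s_1).
\end{split}
\ee
$W$ is a high order Wilson term. $Y$ is a sum of squares, designed to dominate the paths we threw away.
The lattice scattering matrix of the layer is
\bee
\hat S=(1-Q)\,S^<\,(1-Q),\qquad Q={2Y+W\over1+M},
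\label{SHAT}
\ee
with the same $Q$ acting on $u$ and on $v$.

Call the untilted entries of $\hat S$ $\hat T_\pm$ and $\hat R_\pm$. The action is
\bee
S_F=a^3\sum_{\vec x,t}\bar\psi\,(1-\cS)\,\psi,\qquad
(\cS\psi)(t)=\begin{pmatrix}\hat T_+u(t-b)+\hat R_+v(t)\\ \hat T_-v(t+b)+\hat R_-u(t)\end{pmatrix}.
\label{ACTION}
\ee
The upper row uses the layer below $t$ and the lower row uses the layer above it.
Every component of $\psi$ enters exactly one layer and leaves exactly one, so the norm of $\cS$ is the supremum
of the norms of the $\hat S$'s. The propagator $G_a(t,t')$ is the $(t,t')$ block of $(1-\cS)^{-1}$. It acts on
fields on a time slice, with norm $\|f\|^2=a^3\sum_{\vec x}|f|^2$.

Quarks hop one step in time, with Wilson's projectors.
In space they hop at most $(6\ell-1)\deg\phi$ links, whatever $a$ and $m$ are.
Nothing has to be tuned. The coefficients in $S^<$ are the elementary integrals of
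Eq.~\ref{PATH}, which are finite sums of terms $M^{-i}e^{-jM}$ and are regular at $M=0$.
If we set $K=W=0$ we get
\bee
(\cS_{stat}\psi)(t)=e^{-M}\big[P_+\psi(t-b)+P_-\psi(t+b)\big],
\ee
the Eichten-Hill action \cite{EH} for a static quark and antiquark. Its propagator $G_{stat}$ is a Wilson line
times $e^{-m|t-t'|}$ and a projector.

Everything is made of covariant shifts, so putting back the temporal links gives a gauge invariant action.
Cubic symmetry and parity are evident. Running a path backwards shows that $\hat T_-=\hat T_+^\dagger$ and
$\hat R_\pm=\hat R_\pm^\dagger$, which says that
\bee
\cS^\dagger=\gamma_5\cS\gamma_5 .
\label{G5}
\ee
Reflecting $s\to1-s$ exchanges $\hat T_+$ with $\hat T_-$ and $\hat R_+$ with $-\hat R_-$. This is time reflection.
Charge conjugation follows from Eq.~\ref{G5} and $K[U^*]=\sigma_2K[U]^*\sigma_2$, because all
the coefficients are real.

It remains to choose $\phi$ and $q$. Let $\Lambda_\ell$ be the maximum, over the middle interval, of the sum of
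the absolute values of the $2\ell$ Lagrange weights. I will ask that
\bee
3\Lambda_\ell\max|\phi|\le q/2 .
\label{COND}
\ee
Then $\|K(s)\|\le1/2$ on every gauge configuration. Since $Y\le1/16$ and $W\le1/2$, we also have
$0\le Q\le{5\over8}/(1+M)$. There are two easy ways to satisfy Eq.~\ref{COND}.

\medskip\noindent(a) Several spinors per site

Let $\phi_1$ be the first $\ell$ terms of the series for $\arcsin(\sin\theta)$ in powers of $\sin\theta$.
The coefficients of the full series are positive and add up to $\pi/2$, so $|\phi_1|\le(\pi/2)|\sin\theta|$,
and any $q\ge3\pi\Lambda_\ell$ will do. For $\ell=3$ one has $\max|\phi_1|=149/120$ and $\Lambda_3=89/64$,
so $q=11$ is enough.

\medskip\noindent(b) One spinor per site

Take $q=1$ and $\phi=\phi_1F(\sin^2\theta)$, where
\bee
F(y)=\sum_{i=0}^{\ell-1}{N\choose i}y^i(1-y)^{N-i}
\ee
is the maximally flat filter of signal processing \cite{FILTER}. On $[0,1]$ it lies between 0 and 1,
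and $F=1+O(y^\ell)$. Also
\bee
yF(y)=\sum_{i=0}^{\ell-1}{i+1\over N+1}{N+1\choose i+1}y^{i+1}(1-y)^{N-i}\le{\ell\over N+1}.
\ee
So $\phi^2\le\pi^2\ell/(4N+4)$, and Eq.~\ref{COND} holds if $N+1\ge9\pi^2\Lambda_\ell^2\,\ell$.

\subsection{Rough Gauge Fields}

The gauge fields in a simulation are not smooth, and improvement terms can produce exceptional configurations on them.
At positive bare mass that cannot happen here.

\head{Result 1}{\it Assume Eq.~\ref{COND}, and let $0<\delta\le\min(m,1/b)$.
On every gauge configuration $1-\cS$ is invertible, and
\begin{align}
\|G_a(t,t')\|&\le{7\over b\delta}\,e^{-(m-\delta)|t-t'|},\label{DECAY}\\
\|G_a(t,t')-G_{stat}(t,t')\|&\le{42\over(b\delta)^2(1+bm)}\,e^{-(m-\delta)|t-t'|}.\label{STATIC}
\end{align}
On a lattice which is periodic or antiperiodic in time, $\det(1-\cS)>0$.}

\medskip
The proof has three steps. Throughout, $0\le\epsilon\le\min(1,\alpha,\beta)$ and $c=1-\epsilon/7$.

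First, the untruncated layer absorbs. Its series converges, by Eq.~\ref{SK}, and Eq.~\ref{ODE} gives
\bee
{d\over ds}\big(\|u\|^2-\|v\|^2\big)=-2\alpha\|u\|^2-2\beta\|v\|^2 .
\ee
Write $I_u=\int_0^1\|u\|^2ds$ and $I_v=\int_0^1\|v\|^2ds$, and let $x$ be the incoming data. Then
\bee
\|Sx\|^2=\|x\|^2-2(\alpha I_u+\beta I_v).
\label{FLUX}
\ee
To see that the loss is not too small, take the $L^2(0,1)$ norm of the first line of Eq.~\ref{INT}. The
convolution has norm at most $h(\alpha)$, so
\bee
\sqrt{h(2\alpha)}\;\|u(0)\|\le\sqrt{I_u}+{\textstyle{1\over2}}h(\alpha)\sqrt{I_v}.
\ee
Now use $h(2\alpha)\ge1/(1+2\alpha)$ and $(1+2\alpha)h(\alpha)^2\le4(1+2\alpha)/(2+\alpha)^2\le4/3$. They give
$\|u(0)\|^2\le2(1+2\alpha)I_u+{2\over3}I_v$, and hence
\bee
\epsilon\|u(0)\|^2\le6\alpha I_u+{\textstyle{2\over3}}\beta I_v .
\ee
Adding the mirror image of this inequality, for $v(1)$, we find
$\epsilon\|x\|^2\le{20\over3}(\alpha I_u+\beta I_v)$. By Eq.~\ref{FLUX},
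\bee
\|S\|\le\sqrt{1-3\epsilon/10}\le c .
\ee

Second, $Q$ controls the truncation. For $k\ge2\ell$, peel $\ell$ factors off each end of the product in
Eq.~\ref{PATH}:
\bee
|\langle y,K(s_k)\cdots K(s_1)x\rangle|\le2^{2\ell-k}\,
\|K(s_{k-\ell+1})\cdots K(s_k)y\|\;\|K(s_\ell)\cdots K(s_1)x\| .
\ee
Apply the Cauchy-Schwarz inequality with the measure $w\,d^ks$. In the factor containing $x$, integrate first
over $s_{\ell+1},\dots,s_k$. There are at least two of these variables because $\ell\ge2$, so Eq.~\ref{TWO} applies.
The remaining integral is $\langle x,Yx\rangle$. The factor containing $y$ works the same way.
Each $S^{(k)}$ is either block diagonal or block off-diagonal, so the bound for its entries holds for
the whole matrix. Summing over $k\ge2\ell$ gives a factor of 2, and $2Y/(1+M)\le Q$. Therefore
\bee
|\langle y,(S-S^<)x\rangle|\le\langle y,Qy\rangle^{1/2}\langle x,Qx\rangle^{1/2}.
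\ee

Third, put the two bounds together. One more use of Cauchy-Schwarz gives
\bee
|\langle y,S^<x\rangle|\le\langle y,(c+Q)y\rangle^{1/2}\langle x,(c+Q)x\rangle^{1/2}.
\ee
Replace $x$ by $(1-Q)x$ and $y$ by $(1-Q)y$. Since $c\ge1/2$ and $(1+2Q)(1-Q)^2=1-3Q^2+2Q^3\le1$,
\bee
\|\hat S\|\le\|(c+Q)(1-Q)^2\|\le c .
\label{CONTRACT}
\ee
So the polynomial $\hat S$ obeys the same bound as the exact $S$.

The rest is quick. The operator $\cS_\mu=e^{\mu t}\cS e^{-\mu t}$ is made of layers with tilt $\nu=b\mu$. If
$|\mu|\le m-\delta$ we can take $\epsilon=b\delta$. The geometric series then converges, and
\bee
\|(1-\cS_\mu)^{-1}\|\le{7\over b\delta}.
\label{RES}
\ee
Term by term in that series, the $(t,t')$ block is $e^{\mu(t-t')}G_a(t,t')$. Choosing $\mu=\pm(m-\delta)$
proves Eq.~\ref{DECAY}.

By Eq.~\ref{SK} and the bound on $Q$, $\|\hat S-S^{(0)}\|\le3/(1+M)$.
The tilted static propagator has norm at most $1/(1-e^{-\epsilon})\le2/\epsilon$. The resolvent identity then gives
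Eq.~\ref{STATIC}.

On a lattice of finite time extent, each layer is defined in its own temporal gauge, and we still have
$\|\cS\|<1$. For $0\le z\le1$, $\det(1-z\cS)$ is real by Eq.~\ref{G5} and cannot vanish. It starts at one, so it
ends up positive. This finishes the proof.

Eq.~\ref{STATIC} says that heavy quark symmetry emerges configuration by configuration as $m\to\infty$ at fixed $a$.

\subsection{Spectroscopy of the Free Quark}

Let's look for doublers. Set $U=1$ and fix the spatial momentum $\vec p$. Then $K$ is constant, and
$K^2$, $Q$ and $\hat T_\pm=T$ are numbers. The matrix $\hat R_-=-\hat R_+=\rho$ is Hermitian and odd in $K$, so
$\rho^2$ is a nonnegative number. Eq.~\ref{SK} with $\nu=M$ shows that $e^MT\ge{2\over3}(1-Q)^2>0$.

A solution of $(1-\cS)\psi=0$ proportional to $z^{t/b}$, with $z=e^{-bE}$, needs
\bee
(z-T)(1-Tz)=-\rho^2z,\qquad\text{or}\qquad\cosh bE={1+T^2+\rho^2\over2T}.
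\label{DISP}
\ee
The right side of the second equation is at least one. So at each momentum there is one real energy for the quark and
one for the antiquark, and there are no ghost branches.

The first equation shows that the root with $z\le1$ has $z\le T$. The first inequality in
Eq.~\ref{CONTRACT}, with $\nu=M$ and $c=1$, gives $e^MT\le(1+Q)(1-Q)^2\le e^{-Q}$. Therefore
\bee
E(\vec p)\ge m+{1\over6b(1+bm)}\sum_j\sin^{2\ell}(ap_j/2)
\ee
throughout the Brillouin zone. Only $\vec p=0$ has energy $m$, so there are no doublers.

At small $ap$, compare with the untruncated layer built from $\cK=b\,\vec\sigma\cdot\vec p$. For that layer
Eq.~\ref{DISP} gives $E=\sqrt{m^2+p^2}$, since it describes the continuum equation exactly.
By Eqs.~\ref{TWO} and \ref{SK}, both $e^MT$ and $\rho$ differ from their continuum values by
$O(|ap|^{2\ell}/(1+M))$. Now rewrite Eq.~\ref{DISP} as
\bee
\sinh{bE\over2}={\sqrt{(1-T)^2+\rho^2}\over2\sqrt T},\qquad
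\cosh{bE\over2}={\sqrt{(1+T)^2+\rho^2}\over2\sqrt T}.
\ee
In both theories $T$ lies between two constant multiples of $e^{-M}$. So the sinh changes by
$O(e^{M/2}|ap|^{2\ell}/(1+M))$, while its derivative, the cosh, is at least a constant times $e^{M/2}$.
We conclude that
\bee
E(\vec p)=\sqrt{m^2+p^2}+O\Big({a^{n}|p|^{n+1}\over1+am}\Big),\qquad n=2\ell-1,
\ee
uniformly for $0\le m<\infty$. In particular $m_1=m_2=m$ exactly, at any $am$.

\section{Matrix Elements with Heavy Quarks}

Tree-level matching means comparing lattice and continuum quarks in a given classical gauge field. Expanding in that field
generates the tree graphs with one quark line and any number of gluons. So let $A_\mu$ be any non-Abelian gauge
field which is bounded, together with all its derivatives, and let the links be its parallel transporters.
I write $\|\cdot\|_d$ for the Sobolev norm on the spatial torus which counts $d$ derivatives.

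Fix a mass $\delta>0$ and take $a\le1/\delta$. From now on $C$ stands for a constant which may depend
on $A_\mu$, $\delta$, the torus, $\ell$, $q$ and $\phi$, but never on $a$, $m$ or the times.

\subsection{The Error in One Layer}

Go to temporal gauge on the $2\ell$ slices around a layer. The gauge transformation which does this has
bounded derivatives, so it changes Sobolev norms only by constants. The covariant shift is now exactly
$e^{aD_j}$. Thus our lattice operators can act on continuum fields, and we may restrict to the lattice sites
afterwards. The restriction costs two derivatives, since $\|f\|\le C\sup|f|\le C\|f\|_2$.

Say that an operator $X$ is $O(a^k)$ if for each $d$ there is a fixed $d'$ with
$\|Xf\|_d\le Ca^k\|f\|_{d'}$. Orders add when operators are multiplied, and $\cK(s)=O(a)$.

The operators $e^{\tau D_j}$, for $\tau$ in a bounded range, are uniformly bounded in every Sobolev norm.
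Taylor's theorem with remainder, applied to each of them, gives
\bee
\phi(\theta_j)=-iaD_j+O(a^{2\ell+1}),\qquad W=O(a^{2\ell}).
\ee
The only time dependence of $aD_j$ is in $aA_j$, and interpolating that through $2\ell$ points
makes an error $O(a^{2\ell+1})$. So
\bee
K(s)=\cK(s)+O(a^{2\ell+1}),\qquad Y=O(a^{2\ell}),\qquad(1+M)\,Q=O(a^{2\ell}).
\ee

Let $\tilde\psi$ be a tilted solution of the continuum Dirac equation in the layer, smooth in space.
Call its incoming and outgoing data $x_{in}$ and $x_{out}$. We do not need the continuum series to converge;
we just iterate Eq.~\ref{INT} $2\ell$ times and stop. This gives
\bee
x_{out}=S^<[\cK]\,x_{in}+\text{remainder},
\ee
where the remainder is an integral of $\cK(s_{2\ell})\cdots\cK(s_1)\tilde\psi(s_1)$ against the weight of a path
from $s_1$ to the exit.

Three things separate $\hat Sx_{in}$ from $x_{out}$.
\begin{itemize}
\item The remainder is $O(a^{2\ell})/(1+M)$, by Eq.~\ref{TWO} used from the exit end.
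\item Replacing $\cK$ by $K$ affects only the terms with $k\ge1$. Their weights integrate to at most $1/(1+M)$,
so the change is $O(a^{2\ell+1})/(1+M)$.
\item The two factors of $1-Q$ make a change of $O(a^{2\ell})/(1+M)$.
\end{itemize}
Altogether there is a $d$ such that
\bee
\|\hat Sx_{in}-x_{out}\|\le{C\,a^{2\ell}\over1+M}\,\sup_{0\le s\le1}\|\tilde\psi(s)\|_d
\label{LOCAL}
\ee
for all $m\ge0$ and all $|\nu|\le M$.

At fixed $M$, powers of $a$ count covariant derivatives, with a field strength counting as two.
So Eq.~\ref{LOCAL} says that every term with fewer than $2\ell$ derivatives is matched exactly as a function of $am$.
The magnetic moment is one of them, and $m_3=m$. Notice that we did not use Eq.~\ref{COND} here.
Tree-level matching holds for any $q$ and any allowed $\phi$.

\subsection{The Continuum Limit}

Put a smooth source $f$ on a time slice $t'$ of the lattice; a wall source or a smeared one will do.
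The lattice solution is $\psi_a(t)=G_a(t,t')f$. The continuum solution $\psi$ is the decaying solution of
\bee
(\Dsl+m)\psi=\delta(t-t')f .
\ee
It jumps at $t'$, and there we assign it the value $(u(t'+0),v(t'-0))$. The error on the lattice sites is
$\Delta(t)=\psi_a(t)-\psi(t)$.

\head{Result 2}{\it Assume Eq.~\ref{COND}. There are $C$ and $d$ such that, for all $m\ge\delta$, all
$|\mu|\le m-\delta$ and all smooth $f$ and $g$,
\begin{align}
\Big(b\sum_te^{2\mu(t-t')}\|\Delta(t)\|^2\Big)^{1/2}&\le{C\,a^n\over1+am}\,\|f\|_d,\label{L2}\\
|\langle g,\Delta(t)\rangle|&\le{C\,a^n\over1+am}\,e^{-(m-\delta)|t-t'|}\,\|f\|_d\|g\|_d .\label{WEAK}
\end{align}}

To prove this we first need to know that the continuum solution is smooth in space, uniformly in the mass.
The claim is that for each $d$,
\bee
\|\psi(t)\|_d\le C\,e^{-(m-\delta/2)|t-t'|}\,\|f\|_{d+2}.
\label{SMOOTH}
\ee

Take $|\mu|\le m-\delta/2$. The tilted Dirac operator is $\Dsl+m-\mu\gamma_4$. Its first term is skew-adjoint
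and the rest is Hermitian and at least $\delta/2$. So it has an inverse on $L^2$ of norm at most $2/\delta$.
This inverse is the tilt of $(\Dsl+m)^{-1}$: that is obvious for imaginary $\mu$, and it extends to
real $\mu$ by analyticity \cite{CT}.
Commuting a spatial derivative through the operator produces only derivatives of $A_\mu$, which are bounded and
do not involve $m$. By induction on $d$, the inverse is bounded in the norm
$(\int dt\,\|\cdot\|_d^2)^{1/2}$, uniformly in $m$ and $\mu$.

Our source is a delta function in time, so we subtract a static solution. Let $\chi$ be a smooth cutoff of
compact support which equals one near zero, and let $\Pi(t,t')$ be parallel transport in time. Define
\bee
\psi^0(t)=\chi(t-t')\,e^{-m|t-t'|}P_\pm\Pi(t,t')f\qquad\text{for }\pm(t-t')>0 .
\ee
Then $(\Dsl+m)\psi^0=\delta(t-t')f+\eta$. The mass terms cancel in $\eta$, which has compact support and
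obeys $\|\eta(t)\|_{d+1}\le Ce^{-m|t-t'|}\|f\|_{d+2}$. Hence $\xi=e^{\mu(t-t')}(\psi-\psi^0)$ satisfies
$\int dt\,\|\xi\|_{d+1}^2\le C\|f\|_{d+2}^2$.

In the equation for $\xi$, move $\vec\gamma\cdot\vec D$ and $A_4$ to the right side. This leaves
\bee
(\pm\partial_t+m\mp\mu)P_\pm\xi=\zeta_\pm,\qquad\int dt\,\|\zeta_\pm\|_d^2\le C\|f\|_{d+2}^2 .
\ee
So $P_\pm\xi$ is the convolution of $\zeta_\pm$ with a one-sided exponential whose $L^2$ norm is at most
$\delta^{-1/2}$. By Cauchy-Schwarz, $\|\xi(t)\|_d\le C\|f\|_{d+2}$ at every $t$. Taking $\mu=\pm(m-\delta/2)$ gives
Eq.~\ref{SMOOTH}.

Now for the lattice. At the source, $u(t'+0)=u(t'-0)+P_+f$ and $v(t'-0)=v(t'+0)+P_-f$.
With our convention, then, the value of $\psi$ on any time slice is what enters the two adjacent layers. It is also
what leaves them, plus the source. Subtracting from the lattice equation gives
\bee
(1-\cS)\Delta={\cal R},
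\ee
where ${\cal R}$ consists of the mismatches $\hat Sx_{in}-x_{out}$, one for each layer.

For $|\mu|\le m-\delta$, Eqs.~\ref{LOCAL} and \ref{SMOOTH} bound the tilted mismatch near time $t$ by
$Ca^{2\ell}e^{-\delta|t-t'|/2}\|f\|_d/(1+M)$, for a larger $d$. The sum over layers of $e^{-\delta|t-t'|}$ is at most $C/b$, so
\bee
\Big(\sum_te^{2\mu(t-t')}\|{\cal R}(t)\|^2\Big)^{1/2}\le{C\,a^{2\ell-1/2}\over1+M}\,\|f\|_d .
\label{RESID}
\ee
Apply Eq.~\ref{RES}, multiply by $\sqrt b$, and use $1+M\ge(1+am)/q$. The result is Eq.~\ref{L2}.

For Eq.~\ref{WEAK}, let $\varphi_a(\tau)=G_a(\tau,t)\gamma_5g$. By Eq.~\ref{G5},
\bee
\langle g,\Delta(t)\rangle=\sum_\tau\langle\gamma_5\varphi_a(\tau),{\cal R}(\tau)\rangle .
\ee
But $\varphi_a$ is itself a lattice solution with a smooth source. Eqs.~\ref{SMOOTH} and \ref{L2} apply to it, and give
\bee
\sum_\tau e^{-2\mu(\tau-t)}\|\varphi_a(\tau)\|^2\le C\|g\|_d^2/a .
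\ee
Combining this with Eq.~\ref{RESID} by Cauchy-Schwarz bounds $e^{\mu(t-t')}|\langle g,\Delta(t)\rangle|$ by
$Ca^{2\ell-1}\|f\|_d\|g\|_d/(1+am)$. Choosing $\mu=\pm(m-\delta)$ finishes the proof.

At a fixed time separation, $e^{-(m-\delta)|t-t'|}$ is a constant multiple of $e^{-m|t-t'|}$. So
Eq.~\ref{WEAK} measures the error against the natural size of the propagator, however heavy the quark is.
When $am\gg1$ the bound falls like $a^{n-1}/m$. Thus the $1/m$ corrections to the static limit,
which include the hyperfine interaction, are themselves accurate to order $a^{n-1}$.

\subsection{Currents and Four-Quark Operators}

The field $\psi_a$ approximates the continuum Dirac field itself, with the right normalization and the right small
components. So we should be able to use the naive operators: $\bar b\gamma_4\gamma_5d$ for $f_B$,
$\bar c\gamma_\mu(1-\gamma_5)b$ and $\bar u\gamma_\mu b$ for semileptonic decays, and
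$[\bar b\gamma_\mu(1-\gamma_5)d]^2$ for $B_B$.

Put such an operator at time $t$ and connect its $k=2$ or $4$ legs to smooth sources $f_i$ at times $t_i\ne t$.
Each flavor uses the action of Eq.~\ref{ACTION} with its own mass $m_i$. By Eq.~\ref{G5}, a line which runs
into the source is the adjoint of one which runs out of it, up to factors of $\gamma_5$. Every contraction then has the form
\bee
\Gamma_a=a^3\sum_{\vec x}{\cal O}\big(\vec x;\psi_{a,1}(\vec x,t),\dots,\psi_{a,k}(\vec x,t)\big).
\ee
Here ${\cal O}$ is linear or antilinear in each field. Its coefficients are smooth in $\vec x$, which allows for
a momentum transfer. The continuum correlator $\Gamma$ is the corresponding integral.
A spectator line, which joins two sources directly, is already covered by Eq.~\ref{WEAK}.

\head{Result 3}{\it Assume Eq.~\ref{COND}. For all masses $m_i\ge\delta$,
\bee
|\Gamma_a-\Gamma|\le C\,a^n\prod_{i=1}^ke^{-(m_i-\delta)|t-t_i|},
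\ee
where $C$ may now also depend on ${\cal O}$ and the sources.}

\medskip
To see this, divide each field by its exponential factor. Then the continuum fields are bounded in every Sobolev
norm, by Eq.~\ref{SMOOTH}. Write $\psi_{a,i}=\psi_i+\Delta_i$ and expand.
\begin{itemize}
\item The term with no $\Delta$ is a Riemann sum of a smooth periodic function. It differs from $\Gamma$ by less than any
power of $a$.
\item In a term with one $\Delta$, the other fields combine into a smooth $g$. By Eq.~\ref{WEAK} the term is $O(a^n)$.
\item Keeping one term of the sum in Eq.~\ref{L2} shows that $\|\Delta_i(t)\|\le Ca^{n-1/2}$. It follows that
$\max|\Delta_i(t)|\le a^{-3/2}\|\Delta_i(t)\|\le Ca^{n-2}$, which is bounded because $n\ge3$.
In a term with two or more $\Delta$'s, use Cauchy-Schwarz on two of them and the maximum on the other fields.
The term is $O(a^{2n-1})$.
\end{itemize}
That proves Result 3. The Dirac and color structure of ${\cal O}$ played no role, so the result covers tensor currents and all the
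$\Delta B=2$ operators which arise beyond the Standard Model.

Table~\ref{tab} compares the orders. Since $a\Lambda$ counts as one power of $\lambda$, an error of order $a^n$ is at most of order
$\lambda^n$. The case $\ell=3$ is already one order past the best earlier action and currents, and each further step
in $\ell$ gains two more.

\begin{table}[tbh]
\caption{Tree-level accuracy of finite-range relativistic actions designed for $am\sim1$ and above.\label{tab}}
\begin{center}
\begin{tabular}{|l|c|l|}
\hline
Action & First unmatched order & Quark field in the currents\\
\hline
Fermilab \cite{EKM} & $\lambda^2$ & rotated, one parameter\\
Oktay-Kronfeld \cite{OK,BAILEY} & $\lambda^4$ & rotated, eleven parameters\\
Eq.~\ref{ACTION}, $\ell=3$ & $\lambda^5$ & $\psi(x)$\\
Eq.~\ref{ACTION}, any $\ell\ge2$ & $\lambda^{2\ell-1}$ & $\psi(x)$\\
\hline
\end{tabular}
\end{center}
\end{table}

\section{Conclusions}

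At tree level, the cutoff effects of a heavy quark can be pushed to any order we like, by one formula which
works from light quarks to static ones. The same formula improves the weak operators, and the action it produces has no
doublers, no ghosts, and no exceptional configurations at positive bare mass.

What is left to do? The biggest item is loops. Gluons with momenta near the cutoff will generate errors such as
$\alpha_sa\Lambda$, as they do for the Oktay-Kronfeld action. The operators will still need matching factors, and the gauge action has to be
improved separately. The action breaks chiral symmetry, so the mass is additively renormalized, and Result 1 says
nothing about negative bare masses. I also do not claim reflection positivity, since each layer uses links from $2\ell$ time slices.

The other item is cost. Eq.~\ref{COND} protects against the worst possible gauge field, and that is expensive.
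For $\ell=3$, choice (a) needs eleven spinors per site, with couplings which can reach out 85 links.
Choice (b) needs $N$ of about 500, which makes both its range and its constant $C$ very large; it shows that one spinor per site is enough in principle.
The natural thing to try in a simulation is $q=1$ with $\phi=\phi_1$. By Eq.~\ref{LOCAL} that action is matched to the
same order at every mass, but I have not proved that it is stable. Whether it is stable on real $b$ quark
ensembles, and how large its one-loop corrections are, are the next things to find out.

\end{document}
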